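# Bilateral Hypergeometric Solutions of the $A_4^{(1)}$-Surface $q$-Painlevé IV Equation and of the Other $q$-Painlevé Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We express the hypergeometric solutions of the $A_4^{(1)}$-surface $q$-Painlevé IV equation, of both lattice and molecule type, by Hankel determinants built on one very-well-poised bilateral series ${}_5\psi_8$. The construction extends to every multiplicative surface type that has nodal curves. The series is ${}_{l+2}\psi_8$ for type $A_{7-l}^{(1)}$, $0\le l\le 6$, and a combination of two ${}_{10}\psi_{10}$ for type $A_0^{(1)*}$. This gives a list of the kind asked for by Nakazono. For determinants of every size, we prove that the summation lattice is a global coordinate on the nodal curve. Each solution on that curve therefore comes from exactly one lattice.

## 1 Introduction

Our starting point is the difference equation
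$$
(X_{n+1}X_n-1)(X_nX_{n-1}-1)=\kappa t_n^2\,\frac{(X_n+c)(X_n+c^{-1})}{X_n+t_n},\qquad t_n=p^nt_0, \tag{1.1}
$$
where $\kappa,c,t_0\in\mathbb C^*$, $q=p^2$ and $0<|q|<1$. It is the $q$-Painlevé IV equation ($q$-P$_{\rm IV}$) of Ramani and Grammaticos [19]. Its root variables, in the notation of [15] with $m=N=0$, are
$$
a_0=p\kappa/c,\qquad a_1=c^2,\qquad a_2=t_0/c,\qquad a_3=p. \tag{1.2}
$$

In Sakai's theory [21], a $q$-Painlevé equation acts by isomorphisms on a family of rational surfaces, each with an anticanonical cycle $D$. For (1.1) the surface type is $A_4^{(1)}$, and the time evolution is half of a translation [10, 15]. A *nodal curve* is a smooth rational $(-2)$-curve disjoint from $D$. Such curves appear when a root variable is an integer power of $q$. By *hypergeometric solutions* we mean the orbits lying on nodal curves, which are the Riccati solutions and their Bäcklund transforms [11, 20, 21]. A determinant formula is of *lattice type* if its size is constant in time, and of *molecule type* otherwise.

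Nakazono [15] gave lattice type solutions of (1.1) with ${}_2\varphi_1$ entries. He also found a solution with bilateral ${}_2\psi_2$ entries. It needs two conditions, $a_0a_1=1$ and $a_2\in p^{\mathbb Z}$, and it solves a Riccati equation. He closed with the problem of listing the bilateral series that solve the $q$-Painlevé equations.

We give such a list. All of its series are very-well-poised.

| surface | $A_0^{(1)*}$ | $A_1^{(1)}$ | $A_2^{(1)}$ | $A_3^{(1)}$ | $A_4^{(1)}$ | $A_5^{(1)}$ | $A_6^{(1)}$ | $A_7^{(1)\prime}$ |
|---|---|---|---|---|---|---|---|---|
| series | two ${}_{10}\psi_{10}$ | ${}_8\psi_8$ | ${}_7\psi_8$ | ${}_6\psi_8$ | ${}_5\psi_8$ | ${}_4\psi_8$ | ${}_3\psi_8$ | ${}_2\psi_8$ |

The other two multiplicative surfaces have no nodal curves. Each series is a sum over a lattice $\xi q^{\mathbb Z}$, and $\xi$ does not appear in the equation. Our main result is that the determinant formulae, of any size, map
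$$
\Lambda=\mathbb C^*/\langle \xi\mapsto q\xi,\ \xi\mapsto\xi^{-1}\rangle\cong\mathbb P^1
$$
isomorphically onto the nodal curve. For (1.1), it follows that whenever exactly one nodal curve is present, every hypergeometric solution is bilateral up to Bäcklund transformations.

Much is known for unilateral series. The Riccati solutions are listed in [8, 9], and determinant formulae are given in [3, 4, 12, 13, 16]. The closest of these works is [16], whose $A_4^{(1)}$ $\tau$-functions cover the whole translation lattice, including directions in which the determinant grows. Orthogonal polynomials and biorthogonal functions lead to discrete Painlevé equations in [1, 18, 24]. In particular, Witte [24] treats a deformed Askey–Wilson weight. Our Casoratians follow the Padé method [14, 17, 25].

The sums we use are regularized $BC_1$ Jackson integrals, modelled on the weights of Ismail and Masson [5]. Their theta-function dependence on $\xi$ underlies the Sears–Slater transformation [6, 7], which relates them to unilateral series. Shibukawa and Tsuchimi [22, 23] give bilateral families of solutions for two of the linear equations at the bottom of the hierarchy. To our knowledge, the uniform list, the formulae for (1.1) and the parametrization of the nodal curves are new.

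Section 2 introduces the bilateral weights. Section 3 treats the surface types $A_1^{(1)},\dots,A_7^{(1)\prime}$ (Theorems 3.4 and 3.5). Section 4 specializes to $q$-P$_{\rm IV}$ (Theorems 4.1–4.3), and Section 5 treats the type $A_0^{(1)*}$ (Theorem 5.1). Section 6 records what remains uncovered.

Our notation for $q$-series is that of [2]:

- $(a;q)_\infty=\prod_{i\ge0}(1-aq^i)$ and $(a;q)_\nu=(a;q)_\infty/(aq^\nu;q)_\infty$, with several arguments denoting a product;
- $\Theta(a)=(a,q/a;q)_\infty$;
- $\displaystyle {}_k\psi_l\Big({a_1,\dots,a_k\atop b_1,\dots,b_l};q,z\Big)=\sum_{\nu\in\mathbb Z}\frac{(a_1,\dots,a_k;q)_\nu}{(b_1,\dots,b_l;q)_\nu}\big[(-1)^\nu q^{\nu(\nu-1)/2}\big]^{l-k}z^\nu$.

## 2 Bilateral weights

### 2.1 Definition and contiguity relations

Let $r\in\{3,4\}$ and $b\in\mathbb C^{2r}$. Write $\Pi_I=\prod_{i\in I}b_i$ and $\Pi=b_1\cdots b_{2r}$. We assume
$$
b_ib_j\notin q^{\mathbb Z}\quad(i\ne j),\qquad\text{and, if } r=3,\quad \Pi\notin q^{\mathbb Z}. \tag{2.1}
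$$
The value $b_i=0$ is allowed. Put
$$
x=z+z^{-1},\qquad \chi_a(z)=(1-az)(1-a/z),\qquad A(z)=z^{-r}\prod_{i=1}^{2r}(1-b_iz).
$$
For $\epsilon\in\{0,1\}$, $k\in\mathbb Z$ and $y_j=\xi p^j$, define
$$
m_k^\epsilon(b;\xi)=\sum_{j\in\epsilon+2\mathbb Z}w_j(b)\,(y_j^k-y_j^{-k}),\qquad
w_j(b)=\xi^{rj}q^{r\lfloor j^2/4\rfloor}\prod_{i=1}^{2r}(qb_iy_j,\,qb_i/y_j;q)_\infty. \tag{2.2}
$$
The sum converges locally uniformly for $|q^{r-|k|}\Pi|<1$, and so for all $k$ if $\Pi=0$. If $\Pi\ne0$ and $j=2\nu\to+\infty$, then
$$
w_j=(q^r\Pi)^{\nu}\prod_i\Theta(\xi/b_i)\,\frac{(qb_iy_j;q)_\infty}{(y_j/b_i;q)_\infty}.
$$
The other tail and the odd $j$ are similar. Expanding in $y_j$ and summing the geometric series continues $m_k^\epsilon$ meromorphically in $b$. Its poles are at most simple and lie on $\Pi\in q^{\mathbb Z}$.

We have $m_k^1(b;\xi)=\xi^rm_k^0(b;p\xi)$. If the nonzero parameters are $b_1,\dots,b_l$, then
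$$
m_1^0=(\xi-\xi^{-1})\prod_{i=1}^l(qb_i\xi,qb_i/\xi;q)_\infty\;
{}_{l+2}\psi_{2r+2}\Big({q\xi,-q\xi,\xi/b_1,\dots,\xi/b_l\atop \xi,-\xi,qb_1\xi,\dots,qb_l\xi,0,\dots,0};q,\,q^{r-1}\xi^{2r-l}b_1\cdots b_l\Big). \tag{2.3}
$$
These are the series in the table.

We call the formal series $W^\epsilon(z;b)=\sum_{k\in\mathbb Z}m_k^\epsilon z^{-k}$ a *weight*. It changes sign under $z\mapsto1/z$, and it can be multiplied by Laurent polynomials.

**Lemma 2.1.** *The weights satisfy*
$$
W^\epsilon(z;b|_{b_i\to b_i/q})=\chi_{b_i}(z)\,W^\epsilon(z;b), \tag{2.4}
$$
$$
W^1(z/p;b/p)=A(z)\,W^0(z;b). \tag{2.5}
$$

*Proof.* By analytic continuation, each coefficient may be compared where the sums converge. Relation (2.4) holds term by term. For even $j$,
$$
w_j(b)A(y_j)=w_{j-1}(b/p),\qquad w_j(b)A(1/y_j)=w_{j+1}(b/p).
$$
So the coefficient of $z^{-k}$ in $AW^0$ is $\sum_jw_j\big(A(y_j)y_j^k-A(1/y_j)y_j^{-k}\big)=p^km^1_k(b/p)$. ∎

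**Lemma 2.2.** *Let $W$ be a formal series that changes sign under $z\mapsto1/z$, and suppose that $AW$ changes sign under $z\mapsto q/z$. If a nonzero Laurent polynomial annihilates $W$, then $W=0$.*

*Proof.* The series $W$ is the difference of the expansions at $\infty$ and $0$ of a rational function $R$. This function is invariant under $z\mapsto1/z$ and vanishes at $0$ and $\infty$. In the same way $AW$ comes from a function $\tilde R$ invariant under $z\mapsto q/z$, and $\tilde R-AR$ is a Laurent polynomial.

Suppose $R\ne0$, and let $y$ be a pole of largest modulus in its class $yq^{\mathbb Z}$. Then $R$ is regular at $y/q$, hence at $q/y$. So $\tilde R$ is regular at $q/y$, hence at $y$, and therefore $A(y)=0$. Likewise $A$ has a zero in $y^{-1}q^{\mathbb Z}$.

By (2.1), this forces $y^2\in q^{\mathbb Z}$, with $y$ a simple zero of $A$ and the only zero in its class. Then the pole at $y$ is simple, and $R$, $\tilde R$ have equal pole orders at the other points of the class. Applying $z\mapsto1/z$ and $z\mapsto q/z$ alternately carries this simple pole to a fixed point of one of the two maps. But an invariant function has even order at a fixed point. ∎

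### 2.2 Dependence on the summation lattice

The substitutions $j\to j+2$ and $j\to-j$ show that each $m_k^\epsilon$ is a holomorphic solution of
$$
\vartheta(q\xi)=q^{-r}\xi^{-2r}\vartheta(\xi),\qquad \vartheta(1/\xi)=-\vartheta(\xi).
$$
Comparing Laurent coefficients, the solutions have the basis $\vartheta_s(\xi)=m_s^0(0;\xi)$, $1\le s\le r-1$. Hence $W^\epsilon=\sum_s\vartheta_s(\xi)W_s^\epsilon$, with $W_s^\epsilon$ independent of $\xi$. For $v\in\mathbb C^{r-1}$ put
$$
W_v^\epsilon=\sum_sv_sW_s^\epsilon .
$$
These series again satisfy (2.4) and (2.5).

Each solution has $2r$ zeros modulo $q$, among them $\pm1$ and $\pm p$. Division by $\xi^{-1}\Theta(\xi^2)$ identifies the solutions with the sections of $\mathcal O(r-2)$ on $\Lambda$. So $\xi\mapsto(\vartheta_1:\dots:\vartheta_{r-1})$ is an isomorphism of $\Lambda$ onto $\mathbb P^1$ if $r=3$, and onto a conic if $r=4$. At the four points $\xi^2\in q^{\mathbb Z}$, formulae in $\xi$ are understood as limits.

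**Lemma 2.3.** *For large $T$, the coefficients $m_1,\dots,m_{r-1}$ of $W_v^0(z;q^Tb)$ vanish simultaneously only for $v=0$. If $r=3$ and $v\ne0$, then $W_v^0(z;b)\neq0$.*

*Proof.* As $T\to\infty$, these coefficients tend to $v_1,\dots,v_{r-1}$. The second claim follows from (2.4) and Lemma 2.2. ∎

### 2.3 Hankel determinants

A weight $W$ defines a functional on $\mathbb C[x]$ by $L[(z^k-z^{-k})/(z-z^{-1})]=m_k$. For (2.2) it is $L[\varphi]=\sum_jw_j\,(y_j-y_j^{-1})\,\varphi(y_j+y_j^{-1})$. Put
$$
\tau_N=\det\big(L[x^{i+j}]\big)_{i,j=0}^{N-1},\qquad \tau_0=1 .
$$
This is a form of degree $N$ in $v$. If $b_1b_2\neq0$, relation (2.4) and a triangular change of basis give
$$
\tau_N=(b_1b_2)^{-\binom N2}q^{2\binom N3}\det\big(m_1^\epsilon(q^{-i}b_1,q^{-j}b_2,b_3,\dots)\big)_{i,j=0}^{N-1}. \tag{2.6}
$$
Each entry is then a single series of the form (2.3).

For $P\in\mathbb C[x]$, write $PW=Q(z)-Q(1/z)$ with $Q\in z^{-1}\mathbb C[[z^{-1}]]$. We call $P$ *orthogonal of order $N$* if $\deg P\le N$ and $Q=O(z^{-N-1})$. This means that $P$ lies in the kernel of the $N\times(N+1)$ moment matrix. Bordering that matrix by the row $(1,x,\dots,x^N)$ and taking the determinant gives such a polynomial $P_N$, with
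$$
P_N=\tau_Nx^N+\cdots,\qquad Q=\tau_{N+1}z^{-N-1}+\cdots.
$$

## 3 Hypergeometric solutions for the surface types $A_1^{(1)},\dots,A_7^{(1)\prime}$

The theorems of this section have $r=3$. Lemmas 3.1 and 3.3 hold for $r=4$ as well.

### Step 1. Casoratians

For $S\subset\{1,\dots,2r\}$, let $b_i^S=pb_i$ if $i\in S$ and $b_i^S=b_i/p$ otherwise. Put $W=W_v^0(z;b)$ and $\tilde W=W_v^1(z;b^S)$. Every function carrying a tilde is evaluated at $z/p$. By Lemma 2.1, both series are multiples of $W_v^0(z;pb^S)$, and
$$
B_S\tilde W=A_SW,\qquad A_S=z^{-r}\prod_{i\notin S}(1-b_iz),\quad B_S=\prod_{i\in S}(1-qb_i/z). \tag{3.1}
$$
For polynomials $P$ and $\tilde P$, define
$$
\Omega(P,\tilde P)=B_SP\tilde Q-A_SQ\tilde P. \tag{3.2}
$$
Now suppose that $|S|\equiv r \pmod 2$, and set
$$
M=N+\tfrac12(|S|-r),\qquad d=N-M-1,\qquad \alpha=q^{|S|-M-1}\Pi_S,\qquad \beta=q^{-M}\Pi_{S^c}.
$$
We assume $N,M\ge0$, and write $\Omega_S=\Omega(P_N,\tilde P_M)$.

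**Lemma 3.1.** *The series $\Omega(P,\tilde P)$ is a Laurent polynomial. If $P$ and $\tilde P$ are orthogonal of orders $N$ and $M$, it contains only the powers $z^d,\dots,z^{d-r+2}$. The extreme coefficients of $p^{-M}\Omega_S$ are*
$$
p\,\tau_N\tilde\tau_{M+1}-(-1)^r\beta\,\tau_{N+1}\tilde\tau_M,\qquad
(-1)^rp\alpha\,\tau_N\tilde\tau_{M+1}-\tau_{N+1}\tilde\tau_M. \tag{3.3}
$$

*Proof.* Multiply (3.1) by $P\tilde P$. The result says that (3.2) is unchanged when $Q(z)$ and $\tilde Q(z/p)$ are replaced by $Q(1/z)$ and $\tilde Q(p/z)$. The first expression has degrees bounded above, and the second has degrees bounded below. Their leading terms give the remaining claims. ∎

For $r=3$ we have $\gamma:=\alpha\beta=q^{2-2N}\Pi\ne1$ and
$$
\Omega_S=p^Mz^{d-1}\big\{p\,\tau_N\tilde\tau_{M+1}(z-\alpha)-\tau_{N+1}\tilde\tau_M(1-\beta z)\big\}.
$$
Its zero $z=f$ is given by
$$
\frac{1-\beta f}{f-\alpha}=F:=p\,\frac{\tau_N\tilde\tau_{M+1}}{\tau_{N+1}\tilde\tau_M}. \tag{3.4}
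$$

### Step 2. Non-degeneracy

**Lemma 3.2.** *Let $r=3$ and $v\neq0$.*

1. *If $R,\tilde R\in\mathbb C((x^{-1}))$ satisfy $B_S\tilde R=A_SR$ when expanded at both $z=\infty$ and $z=0$, then $R=0$.*
2. *$\Omega(P,\tilde P)\ne0$ for all nonzero $P$ and $\tilde P$.*
3. *$\Omega_S\ne0$. Hence $f$ is a rational function of $v_1/v_2$ of degree exactly $N+M+1$.*

*Proof.* (1) Let $R\sim Cx^{-k}$ and $\tilde R\sim\tilde Cx^{-\tilde k}$ with $C\tilde C\ne0$. Let $l_1$ and $l_2$ count the nonzero $b_i$ in $S$ and in $S^c$. The orders at $\infty$ and at $0$ give $\tilde k=k+r-l_2=k-r+l_1$. Thus no $b_i$ vanishes. The two leading coefficients then give
$$
\Pi=q^{k-r}, \tag{3.5}
$$
contrary to (2.1).

(2) If $\Omega=0$, apply (1) to $R=Q/P$ and $\tilde R=\tilde Q/\tilde P$. This gives $PW=0$, contrary to Lemmas 2.2 and 2.3.

(3) Let $P_{(1)}$ and $P_{(2)}$ be nonzero and orthogonal of order $N$. Then $P_{(1)}Q_{(2)}-P_{(2)}Q_{(1)}$ is a Laurent polynomial vanishing at $0$ and $\infty$, so it is zero. For any nonzero $\tilde P$ orthogonal of order $M$, it follows that
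$$
P_{(1)}/P_{(2)}=\Omega(P_{(1)},\tilde P)/\Omega(P_{(2)},\tilde P).
$$
The right side has degree at most one in $z$, and the left side is invariant under $z\mapsto 1/z$. So the ratio is constant. Hence the moment matrix has full rank, and $P_N\ne0$. In the same way $\tilde P_M\neq0$, and (2) gives $\Omega_S\ne0$. The numerator and denominator of $F$ are therefore forms of degree $N+M+1$ without a common zero. ∎

In particular, none of these $\tau$-functions vanishes identically in $v$.

### Step 3. The time evolution

Let $J=\{2r-1,2r\}$, $S'=S\,\triangle\,J$ and $\delta=|S\cap J|-1$. A prime marks the objects attached to $S'$, so that $M'=M-\delta$. We assume $M'\ge0$. One time step is
$$
\bar b_i=qb_i\ \ (i\in J\cap S),\qquad \bar b_i=b_i/q\ \ (i\in J\setminus S),\qquad \bar N=N+\delta ,
$$
with $v$ and the other $b_i$ fixed. An underline denotes the inverse step. Then $\bar b^{S'}=b^S$ and $\bar M'=M$.

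Put $e_i=1-qb_i/z$ for $i\in S$ and $e_i=1-b_iz$ for $i\notin S$. Also put
$$
U=\prod_{J\setminus S}\chi_{b_i}(z),\quad V=\prod_{J\cap S}\chi_{qb_i}(z),\quad
\tilde U=\prod_{J\setminus S}\chi_{pb_i}(z/p),\quad \tilde V=\prod_{J\cap S}\chi_{pb_i}(z/p).
$$
Let $P,\bar P,\tilde P,\tilde P'$ be the orthogonal polynomials of orders $N,\bar N,M,M'$ for $W,\bar W,\tilde W,\tilde W'$. By (2.4), $V\bar W=UW$ and $\tilde V\tilde W=\tilde U\tilde W'$. The argument of Lemma 3.1 then shows that
$$
K=VP\bar Q-UQ\bar P,\qquad \tilde K=\tilde V\tilde P'\tilde Q-\tilde U\tilde Q'\tilde P
$$
are independent of $z$.

**Lemma 3.3.** *At every zero of $\Omega_S$ outside a finite set independent of $v$,*
$$
\Omega_{S'}\,\bar\Omega_{S'}\prod_{i\in J}e_i=K\tilde K\,z^{-r}\prod_{i\notin J}e_i . \tag{3.6}
$$

*Proof.* Let $\omega=A_S/B_S$ and $\omega'=A_{S'}/B_{S'}$. Then $\omega\tilde V=\omega'\tilde U$ and $\omega V\bar B_{S'}=U\bar A_{S'}$. Consider the vectors
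$$
\Psi=(P,Q),\quad\bar\Psi=(\bar P,\bar QV/U),\quad\tilde\Psi=(\tilde P,\tilde Q/\omega),\quad\tilde\Psi'=(\tilde P',\tilde Q'/\omega').
$$
Five of their determinants are
$$
[\Psi,\tilde\Psi]=\frac{\Omega_S}{A_S},\quad
[\Psi,\tilde\Psi']=\frac{\Omega_{S'}}{A_{S'}},\quad
[\bar\Psi,\tilde\Psi]=\frac{\bar\Omega_{S'}}{\omega\bar B_{S'}},\quad
[\Psi,\bar\Psi]=\frac KU,\quad
[\tilde\Psi',\tilde\Psi]=\frac{\tilde K}{\omega\tilde V}. \tag{3.7}
$$
As in Lemma 3.1, the sixth, $[\bar\Psi,\tilde\Psi']$, is a Laurent polynomial divided by $UA_{S'}$. At a zero of $\Omega_S$, the Plücker relation
$$
[\Psi,\tilde\Psi][\bar\Psi,\tilde\Psi']+[\Psi,\bar\Psi][\tilde\Psi',\tilde\Psi]=[\Psi,\tilde\Psi'][\bar\Psi,\tilde\Psi]
$$
gives $\Omega_{S'}\bar\Omega_{S'}=K\tilde K\,A_{S'}\bar B_{S'}/(U\tilde V)$. Cancelling common factors yields (3.6). ∎

For $r=3$ we use two choices of $S$, both with $M=N$:

- **(L)** $S=\{1,3,6\}$, with $N\ge0$, $b_5\ne0$ and $b_6/b_5\notin q^{\mathbb Z}$. Here $\delta=0$, which is the lattice type.
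- **(M)** $S=\{3,5,6\}$, with $N\ge1$. Here $\delta=1$, which is the molecule type.

Put $\lambda=\Pi_{J\setminus S}$ and $\mu=q^\delta\Pi_{J\cap S}$. Let $E_i(z)=z-qb_i$ for $i\in S$ and $E_i(z)=1-b_iz$ for $i\notin S$, and write $E=E_1E_2E_3E_4$.

**Theorem 3.4.** *In cases (L) and (M), let $f$ be given by (3.4), and let $g$ be given by the same formula for $S'$. Then*
$$
\begin{aligned}
\frac{(f-g)(f-\bar g)}{(\lambda f-\mu g)(\lambda f-q\mu\bar g)}&=\frac{q^{-M}E(f)}{E_5(f)E_6(f)(1-\beta f)(f-\alpha)},\\
\frac{(g-f)(g-\underline f)}{(\mu g-\lambda f)(\mu g-q\lambda\underline f)}&=\frac{q^{-M-\delta}E(g)}{E_5'(g)E_6'(g)(1-\beta'g)(g-\alpha')}.
\end{aligned} \tag{3.8}
$$

*Proof.* We prove the first equation for any $\delta$. The second then follows by exchanging $S$ and $S'$.

Work over $\mathbb C(v_1/v_2)$ and make the four polynomials monic. Put $h=\tau_{N+1}/\tau_N$, and define $\bar h,\tilde h,\tilde h'$ likewise. Then $F=p\tilde h/h$. The right sides of (3.4) for $g$ and $\bar g$ are $G=p\tilde h'/h$ and $\bar G=p\tilde h/\bar h$. We have
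$$
\Omega_{S'}=p^{M'}h\,z^{d'-1}\frac{(1-\gamma)(z-g)}{g-\alpha'},\qquad
\bar\Omega_{S'}=p^{M}\bar h\,z^{d'-1}\frac{(1-\gamma)(z-\bar g)}{\bar g-\bar\alpha'} .
$$
The leading terms of $K$ and $\tilde K$ give, with a common sign,
$$
K=\pm\frac{\bar h}{F}\,(q\mu F-\lambda\bar G),\qquad \tilde K=\pm p^{-\delta}h\,(\mu F-\lambda G).
$$
From the definitions, $\lambda\alpha=\mu\alpha'=q\mu\bar\alpha'$ and $\mu\beta=\lambda\beta'=q^{-1}\lambda\bar\beta'$. Also $\alpha'\beta'=\bar\alpha'\bar\beta'=\gamma$. Hence
$$
\mu F-\lambda G=\frac{(1-\gamma)(\mu g-\lambda f)}{(f-\alpha)(g-\alpha')},\qquad
q\mu F-\lambda\bar G=\frac{(1-\gamma)(q\mu\bar g-\lambda f)}{(f-\alpha)(\bar g-\bar\alpha')}.
$$
Since $f$ is not constant, we may put $z=f$ in (3.6). The powers of $f$ cancel because $2d'+1=2-|S'|$. What remains is the first equation with its denominators cleared.

It remains to see that $K\tilde K\not\equiv0$. This is clear if $\lambda\mu=0$. If $\delta\neq0$, it holds because the degree of $F$ differs from those of $G$ and $\bar G$. In the remaining case, $\tilde K\equiv0$ would give
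$$
\frac{\tilde P'}{\tilde P}=\frac{[\Psi,\tilde\Psi']}{[\Psi,\tilde\Psi]}=\text{const}\cdot\frac{(z-g)(1-b_5z)}{(z-f)(1-b_6z)}.
$$
The left side is invariant under $z\mapsto q/z$. The right side is not, since $f$ and $g$ move with $v$ and $b_5\ne b_6$. The same argument for $\bar P/P$, using $b_5\neq qb_6$, gives $K\not\equiv0$. ∎

### Step 4. The surfaces and their nodal curves

Suppose first that all $b_i\ne0$. In the variables $(f,1/g)$, and with time reversed, (3.8) is the standard equation $q$-P$(E_7^{(1)})$ of [11]. Its surface type is $A_1^{(1)}$, and $D=\{(f-g)(\lambda f-\mu g)=0\}$. Four base points lie on $f=g$, over the zeros of $E(f)$. The other four lie on $\lambda f=\mu g$, over the zeros of $E_5(f)E_6(f)(1-\beta f)(f-\alpha)$.

Now let $b_6=0$, and put $t=b_5$, $u=1/f$ and $s=1/g$. Case (L) becomes, with $\bar t=t/q$,
$$
\begin{aligned}
(ug-1)(u\bar g-1)&=q^{-N}t^2\,\frac{(1-qb_1u)(1-qb_3u)(u-b_2)(u-b_4)}{(u-t)(u-q^{-N}tb_2b_4)},\\
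(ug-1)(\underline ug-1)&=q^{1-N}t^2\,\frac{(g-qb_1)(g-qb_3)(1-b_2g)(1-b_4g)}{(g-qt)(g-q^{2-N}tb_1b_3)}.
\end{aligned} \tag{3.9}
$$
Case (M) becomes, with $\bar t=qt$ and $\bar N=N+1$,
$$
\begin{aligned}
(ug-1)(u\bar g-1)&=q^{-N}\,\frac{(1-qb_3u)(u-b_1)(u-b_2)(u-b_4)}{(1-qtu)(u-q^{-N}b_1b_2b_4)},\\
(ug-1)(\underline ug-1)&=q^{-N}\,\frac{(g-qb_3)(1-b_1g)(1-b_2g)(1-b_4g)}{(1-tg)(g-q^{1-N}b_3)}.
\end{aligned} \tag{3.10}
$$
Both are $q$-P$(E_6^{(1)})$ when the remaining parameters are nonzero, and $D$ is the triangle $\{ug=1\}\cup\{u=\infty\}\cup\{g=\infty\}$.

Solving for $\bar g$ and $\underline u$ gives the eight base points. A multiple root below stands for infinitely near points along the indicated curve. For (3.9) the points are $(u,g)=(t,\infty)$ and $(\infty,qt)$, together with
$$
\begin{aligned}
&s(s-b_2)(s-b_4)=0&&\text{on}\quad u=s+q^{-N}t(s-b_2)(s-b_4),\\
&f(f-qb_1)(f-qb_3)=0&&\text{on}\quad g=f+q^{-N}t(f-qb_1)(f-qb_3).
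\end{aligned}
$$
For (3.10) they are
$$
\begin{aligned}
&s(s-b_1)(s-b_2)(s-b_4)=0&&\text{on}\quad u=s-q^{-N}(s-b_1)(s-b_2)(s-b_4),\\
&f(f-qb_3)=0&&\text{on}\quad g=f-q^{-N}(f-qb_3),\\
&s(s-t)=0&&\text{on}\quad f=q(t-s).
\end{aligned}
$$
Each further vanishing parameter causes one more blow-up at a node of $D$, and so adds one component. This is the usual degeneration process [11, 21]. With $l$ nonzero parameters, the blown-up surface $\mathcal X$ has a cycle of $8-l$ components, and its type is $A_{7-l}^{(1)}$. The value $l=0$ occurs only in case (M).

**Theorem 3.5.** *In cases (L) and (M), suppose that all $b_i\neq0$ or that $b_6=0$. At every time, $\xi\mapsto(f,g)$ extends to an isomorphism of $\Lambda$ onto a nodal curve $C\subset\mathcal X$. Thus every solution on these curves is given by Theorem 3.4 for exactly one $\xi\in\Lambda$.*

*Proof.* The map extends to a morphism $\Lambda\to\mathcal X$, which is not constant by Lemma 3.2. Its image $C$ is not a component of $D$, because $K\tilde K\not\equiv0$ and (3.6) holds.

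*(a) The map is birational onto $C$.* Suppose that two general points $v^{(1)},v^{(2)}$ give the same $f$ and $g$, and hence the same $\bar g$. Rescale the four vectors belonging to $v^{(2)}$ so that the first four determinants in (3.7) agree with those of $v^{(1)}$. The fifth then agrees by (3.6), and the sixth by the Plücker relation.

So the two rows $(P,\bar P,\tilde P,\tilde P')$ lie in a common plane. Their $2\times2$ minors equal the six determinants times one rational function. Suppose that this function is nonzero, and call it $1/R$. The last two entries of (3.7) show that $R$ is a rational function of $z+1/z$, and that $\omega R$ is a rational function of $z/p+p/z$. This contradicts Lemma 3.2(1).

The two rows are therefore proportional. The factor is invariant under both $z\mapsto1/z$ and $z\mapsto q/z$, so it is constant. Thus $v^{(1)}$ and $v^{(2)}$ share $P$ and $\tilde P$, and their values of $\Omega(P,\tilde P)$ are proportional. For fixed $P$ and $\tilde P$, $\Omega$ is linear in $v$. Lemma 3.2(2) now shows that $v^{(1)}$ and $v^{(2)}$ are proportional.

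*(b) $C\cdot K_{\mathcal X}=0$.* First let $b$ be generic, with all $b_i\ne0$. By (3.8), the curves $\bar g=\text{const}$ have bidegree $(4,1)$ and pass through the eight base points. The classes of the level curves therefore satisfy
$$
H_{\bar g}-2H_f+H_g=-K_{\mathcal X}. \tag{3.11}
$$
Lemma 3.2(3) then gives
$$
-K_{\mathcal X}\cdot C=(\bar N+M+1)-2(N+M+1)+(N+M'+1)=0 .
$$

Every other admissible $b$ is reached by specialization, first of $b_6$ and then of the remaining parameters. By the description of the base points, the surfaces form a smooth family. The degrees of $f$ and $g$ stay constant, again by Lemma 3.2(3). So the limit of the general curve is the special curve $C$ plus an effective exceptional divisor. The class $-K_{\mathcal X}$ is nef and has degree zero on this sum. It therefore has degree zero on $C$.

*(c) $C$ is nodal.* By (b), $C$ is disjoint from $D$ and $C^2=2p_a(C)-2$. The Hodge index theorem gives $C^2\le0$, with equality only if $C$ is a multiple of $-K_{\mathcal X}$. Equality would make $\mathcal O(D)|_D$ a torsion class, which is impossible because $q$ is not a root of unity [21]. Hence $C^2=-2$ and $C$ is smooth and rational. By (a), the map is an isomorphism. ∎

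**Remark 3.6.** For fixed $q$, the surfaces of type $A_{7-l}^{(1)}$ have $l+1$ moduli, and the nonzero $b_i$ supply $l$ independent ones. So they fill a dense part of the hypersurface on which one root is nodal. For generic $b$, $C$ is the only nodal curve. The extended affine Weyl group is transitive on the real roots, except on the $A_5^{(1)}$-surface, where there are two orbits. Apart from one orbit there, Bäcklund transformations carry every generic surface with a nodal curve to one of ours, whatever the direction of the time evolution.

## 4 Hypergeometric solutions of the $q$-P$_{\rm IV}$

Fix $q^{1/4}$ with square $p$. Let $\Delta_N$ be the $N\times N$ Hankel determinant whose $k$th moment is
$$
\sum_{j\equiv\epsilon\ (\mathrm{mod}\ 2)}\xi^{3j}q^{3j^2/4}\,(y_j-y_j^{-1})(y_j+y_j^{-1})^k\prod_{i=1}^3(q^{3/4}c_iy_j,\,q^{3/4}c_i/y_j;q)_\infty ,
$$
and put $H_N^\epsilon(c_1,c_2,c_3)=\Delta_{N+1}/\Delta_N$. By (2.3) and (2.6), $\Delta_N$ is an explicit factor times a determinant of ${}_5\psi_8$ series.

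**Theorem 4.1 (lattice type).** *Let $p\kappa=q^{-N}c$ with $N\ge0$, and suppose that $c^2\notin q^{\mathbb Z}$ and $ct_0\notin p^{\mathbb Z}$. Then*
$$
X_n=-\frac{H_N^{\,n-1}(c,\,c/p,\,t_{n-1})}{H_N^{\,n}(c,\,c/p,\,t_n)},\qquad n\in\mathbb Z, \tag{4.1}
$$
*solves (1.1).*

*Proof.* Put $\eta=q^{-1/4}$. In (3.9), for even $n$, take
$$
b_1=\eta c/p,\quad b_2=\eta c,\quad b_3=b_4=0,\quad t=\eta t_n,\quad u=-\eta X_n,\quad g=-X_{n+1}/\eta .
$$
The two equations become (1.1) at $n$ and at $n+1$, and the hypotheses give (2.1).

Here $\alpha=\beta=\alpha'=\beta'=0$, so $u=p\tilde h/h$ and $g=h/(p\tilde h')$. Passing to $b^S$ or $b^{S'}$ exchanges $b_1$ and $b_2$, and replaces $t_n$ by $t_{n-1}$ or $t_{n+1}$ respectively. The factor $p/\eta=q^{3/4}$ is absorbed by writing $q^{3j^2/4}$ for $q^{3\lfloor j^2/4\rfloor}$. ∎

**Theorem 4.2 (molecule type).** *Let $\kappa t_0=1$, and suppose that $p\kappa c^{\pm1}\notin q^{\mathbb Z}$. Put*
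$$
\mathcal H_{2N}=H_N^0(c,\,c^{-1},\,\kappa p^{2N}),\qquad
\mathcal H_{2N+1}=H_N^1(c/p,\,c^{-1}/p,\,\kappa p^{2N+1}).
$$
*Then $X_{-k}=-\mathcal H_k/\mathcal H_{k-1}$, $k\ge1$, solves (1.1) for $n\le-2$.*

*Proof.* In (3.10), take
$$
b_1=\eta c,\quad b_2=\eta/c,\quad b_3=b_4=0,\quad t=\eta\kappa q^N,\quad u=-\eta X_{-2N-1},\quad g=-X_{-2N}/\eta .
$$
Since $\kappa t_n=p^n$, the two equations become (1.1) at $n=-2N-1$ and at $n=-2N$. Condition (2.1) holds, and again $u=p\tilde h/h$ and $g=h/(p\tilde h')$. ∎

**Theorem 4.3.** *Suppose that exactly one of the following six conditions holds:*
$$
a_0\in q^{\mathbb Z},\quad a_1\in q^{\mathbb Z},\quad a_0a_1\in q^{\mathbb Z},\qquad
a_2\in p^{\mathbb Z},\quad a_1a_2\in p^{\mathbb Z},\quad a_0a_1a_2\in p^{\mathbb Z}.
$$
*After a Bäcklund transformation and a shift of $n$, every hypergeometric solution of (1.1) is given by Theorem 4.1 or Theorem 4.2, for exactly one $\xi\in\Lambda$. If none of the conditions holds, there is no hypergeometric solution.*

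*Proof.* The ten positive roots of $A_4$ have the root variables $a_0$, $a_1$, $a_0a_1$, $p$, and $a,\,pa$ for $a\in\{a_2,a_1a_2,a_0a_1a_2\}$. So the surface has exactly one nodal curve in the first case, and none in the second [21].

The reflections $s_0$ and $s_1$ of [15] commute with the time evolution. They act transitively on $\{a_0^{\pm1},a_1^{\pm1},(a_0a_1)^{\pm1}\}$ and on $\{a_2,a_1a_2,a_0a_1a_2\}$. By (1.2) we may therefore assume that $a_0=q^{-N}$ with $N\ge0$, or, after shifting $n$, that $\kappa t_0=1$. The failure of the other conditions gives the hypotheses of Theorem 4.1 or 4.2. Theorem 3.5 then applies. ∎

**Remark 4.4.** Formula (4.1) also holds for $ct_0\in p^{\mathbb Z}$ when $n$ is large. Indeed, the moments are entire in $t_n$, and Lemma 3.2(3) at $t=0$ shows that the formula does not degenerate for small $t_n$. For $N=0$ it then gives every solution of the Riccati equation $(X_n+t_n)X_{n+1}=1-ct_n$. With $c$ replaced by $1/c$, this is the equation solved by the bilateral family of [15, Section 4].

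## 5 Hypergeometric solutions for the surface type $A_0^{(1)*}$

Let $r=4$ and $\Pi=q^{2N-3}$, with $b$ otherwise generic. Take $S=\{1,8\}$ and $N\ge1$ for the lattice type, or $S=\{7,8\}$ and $N\ge2$ for the molecule type.

### Step 1. Removal of the pole

The sums $m_k^0$ converge for $|k|\le2N$, but the higher ones may have poles. Replace $b_8$ by $e^\varepsilon b_8$ and take residues at $\varepsilon=0$. The residues of the weights satisfy (2.4) and (2.5). From the two tails in Section 2.1, the residue of $m^0_{2N+1}$ is
$$
\Phi(\xi)=\xi^{-2N-1}\prod_{i=1}^8\Theta(\xi/b_i)-\xi^{2N+1}\prod_{i=1}^8\Theta\big(1/(b_i\xi)\big).
$$
By (2.1) the two products have different zeros, so $\Phi\not\equiv0$. We also regard $\Phi$ as a linear form in $v$.

The antisymmetry in (2.5) expresses $(\Pi-q^k)m_{k+4}$ through lower coefficients, for $k\geq0$. Hence the residue of $W_v^0(z;b)$ equals $\Phi(v)\mathcal R$ for a fixed series $\mathcal R\ne0$. By Lemma 2.2, a residue that vanishes at $b$ vanishes at every shift of $b$. So for $v$ in the plane $\ker\Phi$, all the weights are finite and satisfy Lemma 2.1.

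Fix $\xi_0$ with $\Phi(\xi_0)\ne0$, and put
$$
v=\Phi(\xi_0)\,\vartheta(\xi)-\Phi(\xi)\,\vartheta(\xi_0),\qquad \vartheta=(\vartheta_1,\vartheta_2,\vartheta_3). \tag{5.1}
$$
This is the projection of the conic $\Lambda$ from one of its points. It is therefore an isomorphism of $\Lambda$ onto the line $\mathbb P(\ker\Phi)$.

### Step 2. Non-degeneracy

Now $\alpha\beta=1$, so the two coefficients (3.3) have ratio $\alpha$. Thus $\Omega_S$ is proportional to $z^{d-1}(z+\alpha/z-f)$, which defines $f\in\mathbb P^1$. The same holds for any orthogonal $P$ and $\tilde P$ of orders $N$ and $M$. We define $g$ from $S'$ in the same way. Lemma 3.2 changes as follows.

(1) By (3.5), a nonzero $R$ has a prescribed order, so it is unique up to a scalar. One such $R$ comes from the residue. At $q^Tb$ with $T$ large, the residue has a long run of vanishing coefficients, so its negative and positive parts satisfy (2.5) separately. Multiplying by the factors $\chi$ gives a solution $\varrho$ at $b$, with $\mathcal R=\varrho(z)-\varrho(1/z)$. By Lemma 2.2, $\varrho$ is not rational. Hence no nonzero rational $R$ exists.

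(2) If $\Omega(P,\tilde P)=0$, then $Q=CP\varrho$ for a constant $C$, and so $P(W-C\mathcal R)=0$. By Lemma 2.2, $W$ is a multiple of the residue, both at $b$ and at $q^Tb$. Then $m_1=m_2=m_3=0$ at $q^Tb$, and $v=0$ by Lemma 2.3.

(3) The ratio $P_{(1)}/P_{(2)}$ is now a Möbius function of $z+\alpha/z$. Since $\alpha\ne1$, it is constant. For $\tilde P$ we use $\alpha\neq q$. So $f$ again has degree $N+M+1$.

### Step 3. Determinant formula and equation

Fix $i\notin S$. Let $\tilde W^-$ be the weight for $S\cup\{i\}$, so that $\tilde W=\chi_{pb_i}\tilde W^-$. Let $\tilde Q^-$ be the negative part of $\tilde P_M\tilde W^-$. Then
$$
\tilde Q=\chi_{pb_i}\tilde Q^-+pb_i\,\tilde L^-[\tilde P_M].
$$
Substituting in (3.2) and using Lemma 3.1 for $S\cup\{i\}$, we get
$$
\Omega_S\equiv pb_i\,\tilde L^-[\tilde P_M]\,B_SP_N\pmod{1-b_iz}.
$$
Elementary operations on the bordered determinants give
$$
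\tilde L^-[\tilde P_M]=(pb_i)^M\tilde\tau^-_{M+1},\qquad P_N\big|_{z=1/b_i}=b_i^{-N}\tau_N(b|_{b_i\to b_i/q}).
$$
Therefore, for distinct $i,j\notin S$,
$$
\frac{1-b_if+\alpha b_i^2}{1-b_jf+\alpha b_j^2}=\frac{T_i}{T_j},\qquad
T_i=\prod_{k\in S}(1-qb_ib_k)\cdot\tau_N^0(b|_{b_i\to b_i/q})\;\tau^1_{M+1}(b^{S\cup\{i\}}). \tag{5.2}
$$
Here the superscript on $\tau$ is the parity $\epsilon$. All the sums occurring in (5.2) converge. By (2.6) and (5.1), each entry is a combination of two ${}_{10}\psi_{10}$ series.

Let $\zeta_i$ be the zero of $e_i$. Put $\nu_i=\zeta_i$ for $i\le6$ and $\nu_i=\alpha/\zeta_i$ for $i=7,8$, and let $\mathcal U(z)=z^{-4}\prod_{i=1}^8(z-\nu_i)$. Then the $\nu_i$ are constant in time, and
$$
\bar\alpha=q\alpha,\qquad\bar\alpha'=\alpha'/q,\qquad(\alpha\alpha')^2=q\,\nu_1\cdots\nu_8.
$$
Exchanging $S$ and $S'$ only swaps $\nu_7$ and $\nu_8$.

**Theorem 5.1.** *Let $v$ be given by (5.1), and let $f$ and $g$ be given by (5.2) for $S$ and $S'$. Write $f=u+\hat u$ with $u\hat u=\alpha$. Then*
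$$
\frac{(g-u-\alpha'/u)(\bar g-u-\bar\alpha'/u)}{(g-\hat u-\alpha'/\hat u)(\bar g-\hat u-\bar\alpha'/\hat u)}=\frac{\mathcal U(u)}{\mathcal U(\hat u)}, \tag{5.3}
$$
*and the companion equation for $\underline f$ holds. These equations form $q$-P$(E_8^{(1)})$ in the form of [11, 25]. The map $\xi\mapsto(f,g)$ is an isomorphism of $\Lambda$ onto a nodal curve. The vector $v$ comes from a single lattice only at the two zeros of $\Phi$ in $\Lambda$.*

*Proof.* Suppose $\tilde K\equiv0$. Then $\tilde P'/\tilde P=\Omega_{S'}A_S/(\Omega_SA_{S'})$. Since $\alpha\ne\alpha'$, the poles of this function that move with $v$ form a nonempty subset of $\{u,\hat u\}$. That subset is not invariant under $z\mapsto q/z$, which is a contradiction. Similarly $K\not\equiv0$.

By (3.6), the numerator and denominator on the left of (5.3) are a common multiple of the values of
$$
z^{-2}\,\frac{(z-\zeta_1)\cdots(z-\zeta_6)}{(z-\zeta_7)(z-\zeta_8)}
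$$
at $z=u$ and at $z=\hat u$. The identity $\hat u-\zeta=-\zeta(u-\alpha/\zeta)/u$, applied to $\zeta_7$ and $\zeta_8$, turns their ratio into $\mathcal U(u)/\mathcal U(\hat u)$. Exchanging $S$ and $S'$ gives the companion equation.

The curve is not $D$, because $\Omega_S$ and $\Omega_{S'}$ have no common zero for general $v$. Identity (3.11) holds on this surface too [11]. With Step 2 in place of Lemma 3.2, the proof of Theorem 3.5 applies unchanged. Finally, the line $\mathbb P(\ker\Phi)$ meets the conic $\Lambda$ in two points, counted with multiplicity. ∎

## 6 Concluding remarks

One family of very-well-poised bilateral sums gives determinant solutions on every multiplicative surface that has nodal curves. The summation lattice plays the role of the constant of integration. For $q$-P$_{\rm IV}$, a single condition on the parameters is enough for a bilateral formula, of either lattice or molecule type.

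Three points are not covered.

- On the $A_5^{(1)}$-surface, our family accounts for only one of the two Weyl orbits of nodal roots.
- The molecule type formulae describe the half of an orbit on which the determinant sizes are nonnegative. The other half is determined by the equation.
- We have not described the limit of the isomorphism $\Lambda\to C$ when (2.1) fails. It would be interesting to know how $\Lambda$ is shared among the several nodal curves that then appear.
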